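\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\newtheorem*{conj}{Virtualisation conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rk}{Remark}[section]

\def\Z{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}

\title{On the Virtualisation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A virtualisation reverses an arrow of a Gauss diagram and keeps its
sign. The virtualisation conjecture states that two classical links
connected by virtualisations and generalised Reidemeister moves are
isotopic. We show that all the virtualisations in such a sequence can
be performed on one diagram, and we prove the conjecture in two cases:
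for any number of virtualisations if this diagram is classical, and for
an arbitrary knot diagram if there is one virtualisation. In the first
case we also find the genus of the resulting virtual link.

The proofs rest on a minimality theorem for links glued from tangles.
The general case of the conjecture remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{IMN}, Ilyutko, Manturov and Nikonov studied the parities of
several knot theories. One of these is the theory of virtual knots
modulo {\em virtualisation}. Parity distinguishes many knots in this
quotient, but every parity vanishes on classical knots~\cite{IMN}. So it
leaves open whether distinct classical knots remain distinct there. The
expected answer was formulated in~\cite{IM}; see also~\cite{FIKM,KM}.

\begin{conj}
Two classical links connected by a sequence of virtualisations and
generalised Reidemeister moves are isotopic.
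\end{conj}

The evidence comes from invariants that do not change under
virtualisation, such as the Jones polynomial~\cite{Ka} and Khovanov
homology~\cite{MaKh}. These cannot prove the conjecture; for example,
they do not distinguish the Conway and Kinoshita--Terasaka knots.

Even the result of virtualising some crossings of a classical diagram
has been understood only in special cases. If the new diagram is itself
classical, then the link does not change; this is due to Manturov,
see~\cite[Section 2.1]{IM}. The difficult case is that of a diagram
which becomes classical only after Reidemeister moves. Kauffman~\cite{Ka}
used virtualisation to construct non-trivial virtual knots with unit
Jones polynomial. Silver and Williams~\cite{SW} proved that those with
one virtualised crossing are non-classical. Dye and Kauffman~\cite{DK}
treated one crossing, and one four-ended tangle, under a non-vanishing
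condition on the bracket. Dye, Kaestner and Kauffman~\cite{DKK} proved
that all of Kauffman's knots are non-classical, using the theorem of
Kronheimer and Mrowka that Khovanov homology detects the unknot.

Write $D^V$ for the diagram obtained from $D$ by virtualising the
crossings of a set $V$. We first show that the conjecture is equivalent
to the following statement: {\em if $D$ and $D^V$ both represent
classical links, then these links are isotopic}
(Theorem~\ref{thm:one}). We then prove this statement in two cases.
\begin{enumerate}
\item $D$ is a classical link diagram and $V$ is arbitrary
(Theorem~\ref{thm:planar}). Thus virtualising crossings of a classical
diagram never gives a different classical link. We also determine the
virtual genus of $D^V$.
\item $D$ is an arbitrary virtual knot diagram and $V$ consists of one
crossing (Theorem~\ref{thm:single}). Thus the conjecture holds for every
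sequence of moves on knots that contains one virtualisation.
\end{enumerate}
We do not prove the conjecture in full: the case of several
virtualisations on a non-planar diagram is not settled here.

Both proofs use a minimality theorem for links glued from tangles
(Theorem~\ref{thm:taut}). It relies on Kuperberg's theorem~\cite{Ku} and
on the combinatorial Gauss--Bonnet formula for normal surfaces. The
latter technique is due to Casson and Lackenby~\cite{La}, and was
extended from polyhedra to blocks by Futer and Gu\'eritaud~\cite{FG}. In
our setting it shows only that a destabilising annulus is flat, and a
separate mod $2$ argument excludes flat annuli.

Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:one}
contains the reduction to one diagram. The minimality theorem is proved
in Section~\ref{sec:ass}, and the two cases of the conjecture in
Sections~\ref{sec:planar} and~\ref{sec:single}. The last section gives
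applications.

\section{Basic definitions}\label{sec:def}

\subsection{Gauss diagrams and virtualisation}

All links are oriented. We do not distinguish virtual diagrams that
differ by detour moves. Thus a diagram is given by its Gauss diagram,
with one signed arrow from the overpass to the underpass for each
classical crossing. Diagrams connected by Reidemeister moves are
{\em equivalent}, written $D\sim E$. A diagram is {\em classical} if it
can be drawn without virtual crossings, and a link is classical if it
has such a diagram.

\begin{definition}
To {\em virtualise} a crossing is to reverse its arrow and keep its
sign. Two virtual links are {\em Z-equivalent} if their diagrams are
connected by Reidemeister moves and virtualisations.
\end{definition}

The {\em frame} of a diagram is its underlying framed 4-graph. It is
{\em planar} if it embeds in the plane with opposite half-edges staying
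opposite. This happens precisely when the diagram is $C^V$ for a
classical diagram $C$.

A crossing of a knot diagram is {\em odd} if its chord is linked with an
odd number of chords. Let $f(D)$ be obtained by deleting the odd chords
of $D$. This is the functorial map of the Gaussian parity: $D\sim E$
implies $f(D)\sim f(E)$, see~\cite{Ma,IMN}. Classical diagrams have no
odd crossings, so $f(D)\sim D$ whenever $D$ represents a classical knot.

\begin{lemma}\label{lem:turn}
Suppose that a part of a diagram is a classical tangle in a disc, with
two ends or none. Virtualising all crossings of this tangle does not
change the link, and the new tangle can be drawn in the same disc.
\end{lemma}

\begin{proof}
Rotate the tangle through $\pi$ about a diameter containing its ends.
This isotopy exchanges overpasses with underpasses and preserves signs.
\end{proof}

\subsection{Links in thickened surfaces}

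Let $\Sigma$ be a closed oriented surface, possibly disconnected, and
let $I=[0,1]$. We call $\Sigma\times\{1\}$ the {\em top} and
$\Sigma\times\{0\}$ the {\em bottom}. A link $L\subset\Sigma\times I$
represents the virtual link given by the Gauss diagram of its
projection~\cite{CKS}. The {\em virtual genus} is the least total genus
of such a surface; it is zero exactly for classical links. An
{\em essential annulus} is a properly embedded annulus disjoint from $L$
that joins a non-contractible curve in the top to a curve in the bottom.

We use two known results. The first is a standard consequence of the
uniqueness of the irreducible representative of a virtual link.

\begin{theorem}[\cite{Ku}]\label{thm:kup}
Equivalent classical links are isotopic. If the genus of $\Sigma$
exceeds the virtual genus of $L\subset\Sigma\times I$, then there is an
essential annulus.
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.4]{Wa}}]\label{thm:wal}
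Let $R$ be a compact oriented surface. Consider in $R\times I$ either an
incompressible annulus joining the top to the bottom, or a proper disc
meeting $\partial R\times I$ in two vertical segments. Then an ambient
isotopy fixed on $\partial R\times I$ takes it to $\delta\times I$ for a
curve or an arc $\delta\subset R$.
\end{theorem}

\begin{lemma}\label{lem:mod2}
A link in $\Sigma\times I$ has even intersection number with every mod
$2$ two-cycle, and with every disc whose boundary lies in the top or in
the bottom.
\end{lemma}

\begin{proof}
The link can be homotoped to the top and the cycle to the bottom. The
boundary of the disc is contractible in $\Sigma$, so the disc extends to
a cycle inside the top or the bottom.
\end{proof}

\section{Reduction to one diagram}\label{sec:one}

\begin{definition}
An {\em expansion} of a diagram is the result of a sequence of first and
second Reidemeister moves, each of which adds crossings.
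\end{definition}

Such a move can be made at any points of a Gauss diagram, whatever the
other arrows are. Hence, if $G$ is an expansion of $D^V$, then $G^V$ is
an expansion of $D$.

\begin{lemma}\label{lem:exp}
Let $D\sim E$, let $F$ be an expansion of $E$, and let $W$ be a set of
crossings of $F$. Then $G^U\sim F^W$ for some expansion $G$ of $D$ and
some set $U$ of its crossings.
\end{lemma}

\begin{proof}
By induction we may assume that $E$ is obtained from $D$ by one move. We
claim that some expansion $E_+$ of $D$ is obtained from $E$ by inserting
a diagram $\tau$ of a trivial tangle at several points of the Gauss
diagram.

If the move adds crossings, take $E_+=E$. If it removes crossings, take
$E_+=D$. A third move replaces a three-strand braid word $\beta$ by a
word $\beta'$ for the same braid. In this case three second moves change
$\beta$ to $\beta\beta'^{-1}\beta'$, and we take
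$\tau=\beta\beta'^{-1}$.

Now repeat on $E_+$ the moves that produce $F$ from $E$, keeping away
from the segments occupied by $\tau$. The result $G$ is an expansion of
$D$, and $G^W$ is $F^W$ with $\tau$ inserted. So $G^W\sim F^W$.
\end{proof}

\begin{theorem}\label{thm:one}
Let $D_0$ be a diagram of a virtual link $L$. A link is Z-equivalent to
$L$ if and only if it has a diagram $D^V$, where $D$ is an expansion of
$D_0$.
\end{theorem}

\begin{proof}
Only necessity needs a proof, and we use induction on the number of
virtualisations. Suppose that $D^V\sim E$, where $D$ is an expansion of
$D_0$, and that the next move virtualises a crossing $x$ of $E$.
Lemma~\ref{lem:exp} gives an expansion $G$ of $D^V$ with $G^U\sim E^x$.
Then $G^V$ is an expansion of $D_0$, and $G^U$ is obtained from it by
virtualising the symmetric difference of $U$ and $V$.
\end{proof}

\begin{rk}
This is an analogue of the familiar fact that a sequence of crossing
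changes can be realised in one diagram. The same proof shows that two
flat links define the same free link if and only if they have diagrams
with isomorphic frames.
\end{rk}

\section{Assemblies of tangles}\label{sec:ass}

\subsection{Blocks and assemblies}

\begin{definition}
A {\em block} is a compact connected oriented surface $R$ together with
a non-empty tangle $T\subset R\times I$. The ends of $T$ lie on
$\partial R\times\{1/2\}$, and every boundary circle of $R$ carries at
least one end. The ends divide $\partial R$ into oriented arcs called
{\em gaps}. We write $a\to b$ if a gap leads from the end $a$ to the end
$b$.

An {\em assembly} $\A$ is a finite family of blocks with a pairing of
all their ends, compatible with the orientations of the tangles.
\end{definition}

Glue the blocks along small intervals around paired ends, respecting the
orientations of the surfaces. We get a surface $N$. Capping its boundary
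circles with discs gives a closed surface $\Sigma$ and a link
$L(\A)\subset\Sigma\times I$.

Equivalently, choose a point in each gap. These points divide the
boundaries of the blocks into {\em sides}, each containing one end, and
$\Sigma$ is obtained by gluing the sides in pairs. The sides then form a
graph $\Gamma\subset\Sigma$, whose vertices correspond to the boundary
circles of $N$. Thus a vertex is a cyclic sequence of gaps, in which the
gap arriving at an end is followed by the gap leaving the paired end.
Its degree is the length of this sequence.

\begin{definition}
A block is {\em splittable} if $T$ is isotopic, with its ends fixed, to a
tangle disjoint from $\delta\times I$, where $\delta\subset R$ is one of
the following:
\begin{enumerate}
\item a simple closed curve that does not bound a disc;
\item a proper arc with endpoints in gaps that is not homotopic, with
its endpoints fixed, into a gap.
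\end{enumerate}
\end{definition}

We need three operations. To {\em cut} a splittable block, we isotope
$T$ off $\delta\times I$ and cut $R$ along $\delta$. To {\em merge}
blocks, we glue them along some paired ends. In both cases we cap all
boundary circles without ends and discard empty components. Merging
changes neither $\Sigma$ nor the link. Finally, to {\em turn over} a
block, we reverse the orientation of $R$ and apply $t\mapsto 1-t$ to
$I$, keeping the pairing of ends. This virtualises all crossings of the
block.

Let $\chi(\A)$ be the sum of the Euler characteristics of the blocks
with non-empty boundary.

\begin{lemma}\label{lem:cut}
Cutting a block with boundary preserves the virtual link, does not
increase the genus of $\Sigma$, and increases $\chi(\A)$.
\end{lemma}

\begin{proof}
After the isotopy the Gauss diagram is not affected. The surface $N$ is
cut along $\delta$ and some of its boundary circles are capped, so the
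genus does not grow. Cutting along an arc and capping a circle both
increase the Euler characteristic. A piece without ends may be cut off
and cease to be counted. It has one boundary circle and is not a disc,
so its Euler characteristic is negative.
\end{proof}

\subsection{The minimality theorem}

\begin{definition}
An assembly is {\em taut} if all vertices of $\Gamma$ have degree at
least $4$, no block is splittable, and no block is a disc with exactly
two ends.
\end{definition}

A tangle has an even number of ends, so every disc block of a taut
assembly has at least four.

\begin{theorem}\label{thm:taut}
If $\A$ is taut, then the virtual genus of $L(\A)$ equals the genus of
$\Sigma$.
\end{theorem}

By Theorem~\ref{thm:kup} it suffices to show that $L=L(\A)$ has no
essential annulus. We assume the contrary and obtain a contradiction
from Lemmas~\ref{lem:arcs}--\ref{lem:faces}.

For an edge $e$ and a vertex $v$ of $\Gamma$, call $e\times I$ a
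{\em wall} and $v\times I$ a {\em post}. A wall is a square that meets
$L$ once, at its centre. Choose an essential annulus $A$, transverse to
the walls and posts, with the fewest points on posts. Subject to this,
let it have the fewest components of intersection with the walls.

\begin{lemma}\label{lem:arcs}
The annulus $A$ meets the walls only in arcs. If the endpoints of an arc
lie on one side or on two adjacent sides of the square, then the
half-disc or the corner triangle cut off by it contains the centre.
\end{lemma}

\begin{proof}
A closed curve in a wall is contractible in $\Sigma\times I$, so it
bounds a disc in $A$. By Lemma~\ref{lem:mod2} the disc it bounds in the
wall misses $L$. Compressing $A$ along an innermost such disc and
discarding the sphere gives a simpler essential annulus.

Suppose that an arc cuts off a half-disc or a triangle $E$ missing $L$,
and take $E$ outermost. If $E$ is adjacent to a post, then pushing $A$
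across $E$ removes one or two points on this post. Otherwise both
endpoints of the arc lie on one boundary circle of $A$. Boundary
compression along $E$ then gives a disc and a simpler essential annulus.
\end{proof}

Thus the arcs have the following types:
\begin{itemize}
\item {\em upper} and {\em lower} arcs, which join the two vertical sides
and pass above or below the centre;
\item {\em folds}, with both endpoints on one vertical side;
\item {\em arches}, with both endpoints on one horizontal side;
\item {\em hooks}, which join a vertical side to a horizontal one;
\item {\em vertical} arcs, which join the two horizontal sides.
\end{itemize}

The walls divide $A$ into {\em faces}, each lying in one block
$R\times I$. A {\em corner} of a face is a point where its boundary
crosses a post, or passes between a wall and the top or the bottom.

\begin{lemma}\label{lem:parity}
If a disc face misses the bottom, then its boundary contains an even
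number of wall arcs that are not upper. If it misses the top, then its
boundary contains an even number of wall arcs that are not lower.
\end{lemma}

\begin{proof}
In the first case push the boundary of the face vertically to the top.
The track of an arc meets $L$ whenever the arc passes directly below the
centre of its wall. This happens an even number of times for an upper
arc, and an odd number of times for each of the other possible types.
The face and the track form a singular disc with boundary in the top, so
Lemma~\ref{lem:mod2} applies. The second case is symmetric.
\end{proof}

Let $J\subset\partial R$ be an arc that contains exactly two ends, both
in its interior. A {\em cap} is a proper disc in $(R\times I)\setminus T$
whose boundary is isotopic to $\partial(J\times I)$ in
$\partial(R\times I)\setminus\partial T$.

\begin{lemma}\label{lem:cap}
The blocks of a taut assembly have no caps.
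\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wal} a cap can be isotoped to $\delta\times I$, where
$\delta$ is parallel to $J$. Since the block is not splittable, $\delta$
is homotopic into a gap. This forces $R$ to be a disc with two ends.
\end{proof}

\begin{lemma}\label{lem:faces}
Every disc face has at least four corners. If a disc face has four
corners, misses the top and the bottom, and has an upper arc as a side,
then its opposite side is also an upper arc.
\end{lemma}

\begin{proof}
Suppose first that the boundary of the face lies in $\partial R\times I$.
It then consists of upper arcs, lower arcs and folds. At a fold it
reverses its direction of travel along $\partial R$, so the number of
folds is even. There are two cases.

1) The boundary is essential in $\partial R\times I$. Then $R$ is a
disc, which has at least four sides. So there are at least four upper or
lower arcs. If there are exactly four corners, then $R$ has four sides
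and the boundary crosses each wall once. Suppose that an upper arc is
opposite to a lower one. By Lemma~\ref{lem:parity} exactly one of the
other two arcs is lower. Thus the boundary passes below two consecutive
ends and above the other two. The face is then a cap, which is
impossible.

2) The boundary is inessential in $\partial R\times I$. Then it crosses
walls equally often in the two directions, and it contains at least two
folds. If there are fewer than four corners, it consists of two folds
with common endpoints. Folds from opposite sides of one square would
intersect, so these folds surround two distinct consecutive ends. The
face is again a cap. If there are four corners and an upper arc, the
sides must be this arc, a fold, an upper or lower arc, and a fold, in
this order. Lemma~\ref{lem:parity} shows that the third side is upper.

It remains to exclude a face with fewer than four corners that meets,
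say, the top. Its boundary is an arc in the top together with either one
arch or two hooks. One arch contradicts Lemma~\ref{lem:parity}. Two
hooks meet on a post, and their triangles contain two consecutive ends;
as with folds, these ends are distinct. The boundary of the face is
contractible in $R\times I$, so the two triangles and a disc in the top
form a disc bounded by it. Hence the face is a cap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
The annulus $A$ meets some wall, since otherwise it would split a block
by Theorem~\ref{thm:wal}. Let $n(F)$ be the number of corners of a face
$F$. Exactly two corners meet at each point where a wall crosses
$\partial A$. Counting vertices, edges and faces gives
$$
0=\chi(A)=\sum_F\Bigl(\chi(F)-\frac{n(F)}4\Bigr)
+\sum_y\Bigl(1-\frac{\deg y}4\Bigr),
$$
where $y$ runs over the points of $A$ on posts. Every term is
non-positive, by Lemma~\ref{lem:faces} and tautness. Every face has a
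corner, so a face other than a disc would give a negative term. Therefore
all faces are quadrilaterals, and four corners meet at each point $y$.

Suppose that there is a vertical arc. A quadrilateral containing it has
one side in the top, one in the bottom, and a second vertical arc. Since
$A$ is connected, all faces are of this kind. Straighten the vertical
arcs by an isotopy in the complement of $L$. No block is splittable, so
by Theorem~\ref{thm:wal} the top side of every face is homotopic into a
gap. Thus the top circle of $A$ is homotopic into $\Gamma$ with the
midpoints of all edges removed. The components of this set are trees,
which contradicts the essentiality of $A$.

There are no arches either. Indeed, a quadrilateral with an arch as a
side has another arch as the opposite side. This is impossible for the
face cut off by an arch that is outermost in $A$.

Consequently, every face meeting $\partial A$ has one side on
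$\partial A$, two hooks, and one further side. By Lemma~\ref{lem:parity}
this last side is upper for a face at the top, and lower for a face at
the bottom.

Make every face a unit square. Then $A$ is a flat cylinder with geodesic
boundary, so a column of squares starting at the top ends at the bottom.
The first wall arc crossed by this column is upper. By
Lemma~\ref{lem:faces} all subsequent ones are upper too. But the last
one is lower, a contradiction.
\end{proof}

\begin{crl}\label{cor:nonclassical}
If a taut assembly has at least one edge, then its link is not
classical.
\end{crl}

\begin{proof}
Consider a component of $\Sigma$ with $e>0$ edges, $v$ vertices and $d$
disc blocks. Tautness gives $v\le e/2$ and $d\le e/2$. Its Euler
characteristic is at most $v-e+d\le0$, so its genus is positive.
\end{proof}

\section{Virtualisations of classical diagrams}\label{sec:planar}

\begin{definition}
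A {\em coloured assembly} is an assembly whose surface $\Sigma$ is a
union of spheres and whose blocks are black or white, with paired ends
belonging to blocks of different colours. Turning over all its black
blocks gives an assembly $\A^*$, with surface $\Sigma^*$ and graph
$\Gamma^*$.
\end{definition}

Let $D\subset S^2$ be a classical diagram and $V$ a set of its crossings.
Take small discs around these crossings as black blocks and their
complement as a white block. Then $L(\A)\sim D$ and $L(\A^*)\sim D^V$.

We describe three {\em reductions}. Each takes a coloured assembly to a
coloured assembly and preserves both $L(\A)$ and $L(\A^*)$ up to
equivalence.

\smallskip
1) {\em Cut.} Cut a splittable block, giving the pieces its colour. A
block is splittable if and only if it is so after turning over. Hence
Lemma~\ref{lem:cut} applies to both $\A$ and $\A^*$. Closed blocks are
spheres and are never splittable.

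\smallskip
2) {\em Recolouring.} If a block is a disc with two ends, change its
colour and merge it with its neighbours. This does not affect $L(\A)$,
and it preserves $L(\A^*)$ by Lemma~\ref{lem:turn}. Two edges disappear.

\smallskip
3) {\em Flip.} Suppose that $\Gamma^*$ has a vertex of degree $2$. It
consists of a gap of a white block $B_1$ and a gap of a black block
$B_2$. Let $e,e'$ be the edges at this vertex. In $\Sigma^*$ the two gaps
occupy the same halves of $e$ and $e'$. Turning over $B_2$ reverses the
gluing of each of its sides, so in $\Sigma$ they occupy complementary
halves.

The graph $\Gamma$ has no loops, because a loop would be a closed curve
on a sphere meeting a diagram once. Therefore $e\ne e'$, and $e\cup e'$
is a simple closed curve in $\Sigma$ that meets the diagram twice. It
separates $B_1$ from $B_2$. Let $U$ be the disc bounded by it that
contains $B_2$.

Turn over all blocks in $U$ and change their colours. By
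Lemma~\ref{lem:turn} the surface is still a union of spheres and $L(\A)$
is preserved. The assembly $\A^*$ does not change at all. Now $B_1$ and
$B_2$ are both white, and we merge them along $e$ and $e'$. Two edges
disappear.

\smallskip
Every sequence of reductions is finite. Indeed, the last two decrease
the number of edges. A cut preserves this number and increases
$\chi(\A)$, which is at most twice the number of edges.

\begin{theorem}\label{thm:planar}
Let $D$ be a classical link diagram and $V$ any set of its crossings.
Then either $D^V\sim D$, or $D^V$ represents a non-classical link.

More precisely, apply reductions to the coloured assembly of $(D,V)$
until none is possible. If no edges remain, then $D^V\sim D$. Otherwise
the virtual genus of $D^V$ is positive and equals the genus of
$\Sigma^*$.
\end{theorem}

\begin{proof}
If no edges remain, all blocks are spheres, and $L(\A^*)\sim L(\A)$ by
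Lemma~\ref{lem:turn}.

Otherwise note that colours alternate around each vertex of $\Gamma^*$,
so all degrees are even. No flip is possible, so they are at least $4$.
No cut or recolouring is possible, so $\A^*$ is taut. It remains to apply
Theorem~\ref{thm:taut} and Corollary~\ref{cor:nonclassical}.
\end{proof}

Reidemeister moves may also be mixed with the virtualisations, as long
as the frame stays planar.

\begin{crl}\label{cor:frames}
The virtualisation conjecture holds for every sequence of moves that
starts with a classical diagram and in which all diagrams up to the last
virtualisation have planar frames.
\end{crl}

\begin{proof}
To a diagram $D=C^V$ with $C$ classical assign the link $[D]$ of $C$. By
Theorem~\ref{thm:planar}, $[D]$ does not depend on the choice of $C$, and
it equals the link of $D$ whenever the latter is classical.
Virtualisation does not change $[D]$. So it suffices to show that
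$[D]=[D']$ for a Reidemeister move $D\to D'$ between diagrams with planar
frames. By symmetry we may assume that the move does not add crossings.

Cut a ribbon neighbourhood of $C$ across all edges joining $V$ to its
complement, and cap the boundary circles without ends. This gives a
coloured assembly. The monogon, bigon or triangle of the move has either
no cut edges or two. In the latter case it is a vertex of degree $2$ in
$\Gamma^*$, and we perform a flip.

We obtain a presentation $D=C_1^{V_1}$, with $C_1$ classical, in which
the crossings of the move are all in $V_1$ or all outside it. The move
can then be made on $C_1$. It gives a classical diagram of which $D'$ is
a virtualisation, so $[D']=[D]$.
\end{proof}

\section{A single virtualisation}\label{sec:single}

\begin{theorem}\label{thm:single}
Let $x$ be a crossing of a virtual knot diagram $D$. If $D$ and $D^x$
both represent classical knots, then these knots are isotopic.
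\end{theorem}

Here neither surface need be a sphere, so flips are not available.
Instead we allow the crossing $x$ to grow into a two-strand braid while
we simplify its complement.

\subsection{Sockets and two-strand words}

For $k\ne0$ let $\sigma_0^k$ be the disc block containing the $k$th power
of the generator of the two-strand braid group. Denote its left ends by
$l_0,l_1$ and its right ends by $r_0,r_1$, the index being the position.
Let $\sigma_1^k$ be the same block turned over. The gaps are
$$
\sigma_0^k:\ l_1\to l_0\to r_0\to r_1\to l_1,\qquad
\sigma_1^k:\ l_0\to l_1\to r_1\to r_0\to l_0.
$$
These blocks are not splittable: their strands run from left to right,
and either exchange positions or have non-zero linking number.

Call a block {\em even} if the projection of its tangle is zero in
$H_1(R,\partial R;\Z_2)$. Every boundary circle of an even block carries
an even number of ends. Cuts preserve evenness.

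\begin{definition}
A {\em socket} $O$ is a family of even blocks whose tangles consist of
two arcs in total, with ends labelled $p_0,p_1,q_0,q_1$.

Let $w$ be an element of the free group on $\sigma_0,\sigma_1$. The
assembly $O(w)$ consists of $O$ and one block for each syllable of $w$.
We pair $p_j$ with $l_j$ of the first syllable, $r_j$ of each syllable
with $l_j$ of the next, and $r_j$ of the last syllable with $q_j$. For
$w=1$ we pair $p_j$ with $q_j$.
\end{definition}

We also write $O(w)$ for the link, and we consider only words for which
it is a knot, oriented consistently with $O$. Unreduced words give
equivalent knots, by second Reidemeister moves.

We say that $\sigma_0$ is {\em absorbable on the left} if $p_0\to p_1$ in
$O$, and {\em on the right} if $q_1\to q_0$. For $\sigma_1$ the
conditions are $p_1\to p_0$ and $q_0\to q_1$. In each case a block
$\sigma_i^k$ attached on that side forms a vertex of degree $2$ with $O$.
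Merging it with $O$ gives a socket with the same surface and the same
order of ends. We call this an {\em absorption}.

Let $H_l$ and $H_r$ be the subgroups generated by the letters absorbable
on the left and on the right. Absorbing $h\in H_l$ and $h'\in H_r$ gives
a socket $O'$ with $O'(w)\sim O(hwh')$ for all $w$.

A socket is {\em annular} if $p_0,p_1$ lie on one boundary circle and
$q_0,q_1$ on another. Then both letters are absorbable on both sides. For
other sockets at most one letter is absorbable on each side. A socket is
{\em rigid} if none of its blocks is splittable, even after absorptions.

\begin{lemma}\label{lem:kink}
Attach a word $w$ of total exponent $e$ to the two ends of a classical
two-ended tangle. The resulting two-ended tangle is equivalent to the
classical one obtained by attaching $\sigma_0^e$.
\end{lemma}

\begin{proof}
The given tangle together with the nearest letter is again a classical
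two-ended tangle. Apply Lemma~\ref{lem:turn} to this union and then to
the given tangle. The net effect is to virtualise that letter alone.
Continuing in this way we replace every $\sigma_1$ by $\sigma_0$.
\end{proof}

\begin{lemma}\label{lem:annular}
Let $O$ be a rigid annular socket with no disc blocks. Then $O(w)$ is not
classical.
\end{lemma}

\begin{proof}
After absorption we may assume that $w=1$. Then $\Gamma$ is a simple
closed curve $c$. It is non-contractible, since no block is a disc. The
annulus $W=c\times I$ meets the knot twice. If the knot is classical,
there is an essential annulus $A$; choose it with the fewest components
of $A\cap W$. By rigidity no essential annulus is disjoint from $W$.

Suppose that a component cuts off a disc $\Delta$ from $A$, and take
$\Delta$ innermost. This component also cuts off a disc $\Delta'$ from
$W$. By Lemma~\ref{lem:mod2}, $\Delta'$ contains both points of the knot
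or neither. If it contains both, then $(W\setminus\Delta')\cup\Delta$ is
an essential annulus that can be pushed off $W$. If it contains neither,
surgery along an innermost disc in $\Delta'$ simplifies $A$. Both cases
are impossible.

Suppose next that $A\cap W$ consists of core circles. Let $\gamma$ be the
one nearest to the top along $A$, and let $A_0$ be the part of $A$ above
it. By Lemma~\ref{lem:mod2}, the part of $W$ above $\gamma$ contains both
points of the knot or neither. If it contains both, then $A_0$ and the
part of $W$ below $\gamma$ form an essential annulus that can be pushed
off $W$. If it contains neither, take the circle of $A\cap W$ that is
highest in $W$. Replacing the part of $A$ above it by the part of $W$
above it simplifies $A$.

Thus $A\cap W$ consists of arcs from the top to the bottom. Make them
vertical by an isotopy of $W$, extended over a collar. The two points of
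the knot trace a braid in $W$. Each crossing of this braid occurs in one
of the two gaps between them, so the braid is a word in
$\sigma_0,\sigma_1$. The isotopy inserts this word on one side of $W$ and
its inverse on the other, that is, it changes $O$ by absorptions.

By rigidity and Theorem~\ref{thm:wal}, the top arc of every piece of $A$
is now homotopic into a gap. Hence the top circle of $A$ is homotopic
into $c$ with two points removed, and is contractible. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $P$ and $Q$ be even blocks, each containing a single arc. If the knot
obtained by joining them is classical, then $P$ or $Q$ is equivalent, as
a long knot, to a classical one.
\end{lemma}

\begin{proof}
The two blocks form an annular socket, and by evenness it stays annular
under cuts. Apply absorptions and cuts, changing the word accordingly,
until the Euler characteristic is maximal. The socket is then rigid, so
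by Lemma~\ref{lem:annular} one block is a disc. Thus $P$, say, with some
word attached is equivalent to a classical tangle. Attach the inverse
word and apply Lemma~\ref{lem:kink}.
\end{proof}

\begin{lemma}\label{lem:word}
Let $O$ be a rigid socket that is not annular and has no two-ended disc
blocks. Suppose that $O(w)$ is classical. Then $w$ is a power of one
letter. Moreover, at most one letter is absorbable, and if there is one,
then $w$ is a power of that letter.
\end{lemma}

\begin{proof}
Write $w=huh'$, with $h\in H_l$, $h'\in H_r$ and $u$ having the fewest
syllables. Absorb $h$ and $h'$. By Corollary~\ref{cor:nonclassical}, the
assembly $O(u)$ has a vertex of degree at most $3$. We consider three
cases.

1) The word $u$ has at least two syllables. A vertex that contains no gap
of $O$ has degree $4$: it passes through two gaps of a syllable and one
gap of each neighbouring syllable. At any other vertex, each gap of $O$
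is followed by a run of gaps of the syllables, which returns to $O$ on
the same side. A run consists either of one gap of the outermost
syllable, or of three gaps. So a vertex of degree at most $3$ consists of
one gap of $O$ and a run of length one. Then the outermost syllable is
absorbable, contrary to the choice of $u$.

2) The word $u$ has one syllable, say $u=\sigma_0^k$. All degrees are
even, so some vertex has degree $2$. By the choice of $u$, the letter
$\sigma_0$ is not absorbable on either side. Hence this vertex comes from
a gap $q_0\to p_0$ or $p_1\to q_1$ of $O$. Each of these excludes both
$p_1\to p_0$ and $q_0\to q_1$. So no letter is absorbable, and $w=u$.

3) The word $u$ is empty, so $w\in H_lH_r$. It suffices to show that
$H_l$ and $H_r$ are not generated by different letters. Otherwise, up to
symmetry, the gaps of $O$ are $p_0\to p_1\to q_0\to q_1\to p_0$. Then
$O(1)$ has a single vertex, of degree $4$, a contradiction.
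\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

Let $K$ and $K'$ be the classical knots represented by $D$ and $D^x$. The
map $f$ deletes the same chords in both diagrams and preserves both
knots. Apply it repeatedly. If $x$ is deleted, then $K=K'$. Otherwise we
may assume that $D$ has no odd crossings.

A ribbon neighbourhood of $D$ then admits a checkerboard colouring.
Indeed, its first homology is generated by the knot and the halves at the
crossings, and a half meets the knot an odd number of times only at an
odd crossing. Remove a neighbourhood of $x$ and cap the boundary circles
without ends. We get a socket $O$ with $O(\sigma_0^\varepsilon)\sim K$
and $O(\sigma_1^\varepsilon)\sim K'$, where $\varepsilon=\pm1$.

Consider all triples $(O,w,w')$ such that $O(w)\sim K$, $O(w')\sim K'$,
and
\begin{equation}\label{eq:exp}
[w']-[w]=\pm([\sigma_1]-[\sigma_0])
\end{equation}
in the abelianisation $\Z^2$. Cuts and absorptions take such triples to
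such triples. Since $\chi(O)\le2$, we can choose a triple with $\chi(O)$
maximal. By Lemma~\ref{lem:cut} its socket is rigid. Note that $w$ and
$w'$ have the same total exponent $e$. There are three cases.

\smallskip
1) {\em Some block is a disc with ends $p_0,p_1$ or $q_0,q_1$.} By
Lemma~\ref{lem:kink}, both $K$ and $K'$ are equivalent to
$O(\sigma_0^e)$.

\smallskip
2) {\em Some block is a disc with ends $p_i,q_j$.} Let $Q$ be the other
block. Let $\Lambda(w)$ be the long knot diagram formed by the word $w$
and this disc. Then $K$ is obtained by joining $\Lambda(w)$ to $Q$, and
$K'$ by joining $\Lambda(w')$ to $Q$. The knot passes through the word
twice in the same direction. So the chords of $w$ are pairwise linked,
and are linked with no other chords.

If $e$ is even, then all chords of $w$ and of $w'$ are odd. Hence $f$
takes the two diagrams to the same diagram, and $K=K'$.

If $e$ is odd, then $i=j$. Both $\Lambda(w)$ and $\Lambda(w')$ are then
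virtualisations of classical diagrams of the long knot
$\Lambda(\sigma_0^e)$. They have no odd crossings, so they can be drawn
on even blocks.

If $Q$ is a classical long knot, Theorem~\ref{thm:planar} shows that $K$
and $K'$ are both obtained by joining $\Lambda(\sigma_0^e)$ to $Q$. If it
is not, Lemma~\ref{lem:sum} shows that $\Lambda(w)$ and $\Lambda(w')$ are
classical long knots. By Theorem~\ref{thm:planar} their closures are
isotopic. A classical long knot is determined by its closure, so again
$K=K'$.

\smallskip
3) {\em No block is a two-ended disc.} We show that this is impossible.
By Lemma~\ref{lem:annular} the socket is not annular. If a letter were
absorbable, then by Lemma~\ref{lem:word} both $w$ and $w'$ would be its
powers, contrary to~\eqref{eq:exp}. Thus {\em no letter is absorbable in
any maximal triple without two-ended discs}.

By Lemma~\ref{lem:word} each of $w,w'$ is a power of one letter.
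Together with~\eqref{eq:exp} this gives
$\{w,w'\}=\{\sigma_0^\varepsilon,\sigma_1^\varepsilon\}$ for some
$\varepsilon=\pm1$. So the two assemblies again differ by turning over
one crossing.

Since $O(w)$ is classical, it is not taut. Its degrees are even, so it
has a vertex of degree $2$. No letter is absorbable, so the gap of the
crossing at this vertex joins a left end to a right end. Rotate the
picture of the crossing through a right angle, so that this gap is on the
left, and relabel the ends of $O$ accordingly. We obtain a maximal triple
with the same blocks and an absorbable letter. This contradiction
completes the proof.\hfill$\Box$

\section{Applications}

\subsection{Turning over one tangle}

The following statement removes the condition on the bracket from the
results of~\cite{DK} on virtualisation, and allows any number of ends.

\begin{crl}\label{cor:two}
Let a circle meet a classical diagram $D\subset S^2$ in $2k\ge4$ points
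and divide it into two tangles, neither of which is splittable. If $V$ is
the set of crossings on one side of the circle, then $D^V$ has virtual
genus $k-1$.
\end{crl}

\begin{proof}
Colour one tangle black and the other white. The graph $\Gamma^*$ has
$2k$ edges and two vertices of degree $2k$. Thus $\A^*$ is taut and
$\chi(\Sigma^*)=4-2k$.
\end{proof}

\begin{crl}
Let $x$ be a crossing of a classical diagram $D$. If the tangle
complementary to $x$ is splittable, then $D^x\sim D$. Otherwise $D^x$ has
virtual genus one.
\end{crl}

\begin{proof}
In the first case an isotopy of the complementary tangle makes $x$
nugatory, and Lemma~\ref{lem:kink} applies. The second case is
Corollary~\ref{cor:two} with $k=2$.
\end{proof}

\subsection{Knots with unit Jones polynomial}

Take a diagram of a non-trivial classical knot $K$, and switch a set $V$
of its crossings to get a diagram $U$ of the unknot. Kauffman's knot
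$\mathrm{Virt}(K)$ is $U^V$. It has unit Jones polynomial, and it is
non-trivial because its involutory quandle is that of
$K$~\cite{Ka,FIKM}. Theorem~\ref{thm:planar} therefore gives a proof of
the following result that uses neither Khovanov homology nor gauge
theory. It also gives the virtual genus of these knots.

\begin{crl}[\cite{DKK}]
All the knots $\mathrm{Virt}(K)$ are non-classical.
\end{crl}

\begin{rk}
By Theorem~\ref{thm:one}, the full conjecture is equivalent to the first
assertion of Theorem~\ref{thm:planar} for all expansions of classical
diagrams. The one reduction of Section~\ref{sec:planar} that needs a
sphere is the flip. On a surface of positive genus the curve $e\cup e'$
need not bound a disc. Section~\ref{sec:single} overcomes this for one
virtualised crossing, but we do not know how to do so for several.
\end{rk}

\begin{thebibliography}{99}

\bibitem{CKS}
J.\,S.~Carter, S.~Kamada, M.~Saito, Stable equivalence of knots on
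surfaces and virtual knot cobordisms // {\em J.\ Knot Theory
Ramifications} {\bf 11}:3 (2002), pp.\ 311--322.

\bibitem{DKK}
H.\,A.~Dye, A.~Kaestner, L.\,H.~Kauffman, Khovanov homology, Lee homology
and a Rasmussen invariant for virtual knots, arXiv:1409.5088.

\bibitem{DK}
H.\,A.~Dye, L.\,H.~Kauffman, Minimal surface representations of virtual
knots and links // {\em Algebr.\ Geom.\ Topol.} {\bf 5} (2005), pp.\
509--535.

\bibitem{FIKM}
R.~Fenn, D.\,P.~Ilyutko, L.\,H.~Kauffman, V.\,O.~Manturov, Unsolved
problems in virtual knot theory and combinatorial knot theory,
arXiv:1409.2823.

\bibitem{FG}
D.~Futer, F.~Gu\'eritaud, Angled decompositions of arborescent link
complements // {\em Proc.\ London Math.\ Soc.} {\bf 98}:2 (2009), pp.\
325--364.

\bibitem{IM}
D.\,P.~Ilyutko, V.\,O.~Manturov, Introduction to graph-link theory //
{\em J.\ Knot Theory Ramifications} {\bf 18}:6 (2009), pp.\ 791--823.

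\bibitem{IMN}
D.\,P.~Ilyutko, V.\,O.~Manturov, I.\,M.~Nikonov, Virtual knot invariants
arising from parities, arXiv:1102.5081.

\bibitem{Ka}
L.\,H.~Kauffman, Virtual knot theory // {\em European J.\ Combin.}
{\bf 20}:7 (1999), pp.\ 663--690.

\bibitem{KM}
L.\,H.~Kauffman, V.\,O.~Manturov, Graphical constructions for the
$sl(3)$, $so(3)$ and $G_2$ invariants for virtual knots, virtual braids
and free knots, arXiv:1406.7331.

\bibitem{Ku}
G.~Kuperberg, What is a virtual link? // {\em Algebr.\ Geom.\ Topol.}
{\bf 3} (2003), pp.\ 587--591.

\bibitem{La}
M.~Lackenby, Word hyperbolic Dehn surgery // {\em Invent.\ Math.}
{\bf 140} (2000), pp.\ 243--282.

\bibitem{MaKh}
V.\,O.~Manturov, Khovanov homology for virtual knots with arbitrary
coefficients // {\em Izv.\ Math.} {\bf 71}:5 (2007), pp.\ 967--999.

\bibitem{Ma}
V.\,O.~Manturov, Parity in knot theory // {\em Matem.\ Sb.} {\bf 201}:5
(2010), pp.\ 65--110.

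\bibitem{SW}
D.\,S.~Silver, S.\,G.~Williams, On a class of virtual knots with unit
Jones polynomial // {\em J.\ Knot Theory Ramifications} {\bf 13}:3
(2004), pp.\ 367--371.

\bibitem{Wa}
F.~Waldhausen, On irreducible 3-manifolds which are sufficiently large //
{\em Ann.\ of Math.} {\bf 87} (1968), pp.\ 56--88.

\end{thebibliography}

\end{document}
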